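\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,cite}

\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{theorem}{Theorem}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}

\title{Covering graphs of genus $g$ with $\Theta(\sqrt{g\log g})$ balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borradaile and Chambers [Disc.\ Comp.\ Geom.\ '14] proved that the number of balls of radius $R$ needed to cover a graph of genus $g$ and diameter at most $2R$ is bounded in terms of $g$ alone. Work of Bousquet et~al.\ [Combinatorica '21] gives the bound $O(g\log g)$. We show that the right order is $\sqrt{g\log g}$. More generally, a family of balls of arbitrary radii with at most $\nu$ pairwise disjoint members can be hit by $O(\nu+\sqrt{g\nu\log(2+g/\nu)})$ vertices, plus one for each apex. This is tight up to a constant factor for all values of the parameters. The proof rests on two tools: a count of the sets of nearest sites on a surface, and a bound on the average cost of hitting the balls that meet a given ball. We also show that graphs with no $K_t$ minor can require $\Omega(t^{4/3})$ balls.
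\end{abstract}

\section{Introduction}

A theorem of Chepoi, Estellon and Vax\`es says that a bounded number of balls of radius $R$ suffices to cover any planar graph of diameter at most $2R$, however large $R$ is~\cite{CEV07}. Borradaile and Chambers extended this \emph{ball-cover property} to graphs that embed on a fixed surface once a fixed number of vertices, the \emph{apices}, are deleted~\cite{BC14}. Bousquet and Thomass\'e extended it further to all graphs excluding a fixed minor~\cite{BT15}. What has remained open is how many balls are needed.

We answer this question, up to a constant factor, for surfaces with apices. We begin with the argument behind the best previous bound, in order to show where it loses.

\subsection{A sketch of the earlier bounds}\label{sec:sketch}

Graphs are finite, simple and, unless stated otherwise, unweighted. Logarithms are natural and all implied constants are absolute. A \emph{ball} $b$ is specified by a center $v_b$ and an integer radius $r_b\ge0$, and consists of the vertices at distance at most $r_b$ from $v_b$. Radii exceeding the number of vertices give nothing new and are ignored, so a graph has finitely many balls.

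For a family $\cF$ of balls, $\tau(\cF)$ is the least size of a \emph{hitting set}, that is, a set of vertices meeting every member. The largest number of pairwise disjoint members is $\nu(\cF)$. If $\cF$ consists of all balls of radius $R$, then its hitting sets are the sets of centers of covers by such balls, and $\nu(\cF)=1$ exactly when the diameter is at most $2R$.

\subsubsection*{Fractional packings}
A \emph{fractional packing} of $\cF$ is a function $\mu:\cF\to\mathbb R_{\ge0}$ with $\sum_{b\ni v}\mu(b)\le1$ for every vertex $v$. We extend $\mu$ by zero to all other balls, write $\mu(\cF')$ for the weight of a family $\cF'$, and write $|\mu|$ for the total weight. The maximum of $|\mu|$ is denoted $\tau^*(\cF)$. By linear programming duality, it is also the least total of nonnegative vertex weights giving weight at least one to each member of $\cF$.

The proofs in~\cite{CEV07,BC14} use Matou\v{s}ek's fractional Helly theorem~\cite{Mat04} and do not evaluate the number of balls. Bousquet, Cames van Batenburg, Esperet, Joret, Lochet, Muller and Pirot~\cite{BCE21} obtain an explicit bound in two steps. First, if every minor of the graph has average degree at most $d$, where $d\ge1$, then
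\begin{equation}\label{eq:frac}
\tau^*(\cF)\le \mathrm{e}\,d\,\nu(\cF).
\end{equation}

\subsubsection*{Rounding}
Second, balls in a graph with no $K_t$ minor have VC-dimension less than $t$~\cite{CEV07,BT15}, so the $\varepsilon$-net theorem gives $\tau=O(t\,\tau^*\log(2\tau^*))$. On a surface of genus $g\ge2$, both $t$ and $d$ are $O(\sqrt g)$. The result is $\tau=O(g\nu\log(g\nu))$, and hence a cover by $O(g\log g)$ balls when the diameter is at most $2R$. We know of no better dependence on $g$ in the literature. The same paper proves that $\tau\le c_t\nu$, with a constant $c_t$ of order $\exp(t\log^{3/2}t)$ (see also~\cite{CvB26}).

We will reduce the loss in the rounding step to $O(\log g)$. This gives $O(\sqrt g\log g)$ balls, which is still not the truth. To finish, we show that when $\tau^*$ is close to its maximum, a small hitting set can be found around a single ball. The model for this dichotomy is the folklore proof that an $n$-vertex graph of diameter two has a dominating set of size $O(\sqrt{n\log n})$: take a small neighborhood if there is one, and a random set otherwise.

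\subsection{Graphs on surfaces}

Surfaces are connected, compact and without boundary. We measure them by \emph{Euler genus}, which is $2h$ for the sphere with $h$ handles and $h$ for the sphere with $h$ crosscaps. Using orientable or non-orientable genus instead changes only the constants. We need three standard facts about a surface $\Sigma$ of Euler genus $g$; see~\cite{MT01} for background.
\begin{itemize}
\item Minors of a graph embedded on $\Sigma$ also embed on $\Sigma$, and a simple $n$-vertex graph on $\Sigma$ has at most $3(n+g)$ edges.
\item By adding vertices and edges inside faces, a simple graph embedded on $\Sigma$ can be extended to a simplicial triangulation of $\Sigma$.
\item The homology group $H_1(\Sigma;\mathbb Z_2)$ has dimension $g$. For a cellularly embedded graph, this is the space of even-degree edge sets modulo the boundaries of sets of faces.
\end{itemize}

\subsection{Our results}

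Let $\rho(g,\alpha)$ be the least number with the following property. For every $R$, if a graph has diameter at most $2R$, and has Euler genus at most $g$ after the deletion of at most $\alpha$ vertices, then it can be covered by $\rho(g,\alpha)$ balls of radius $R$.

\begin{theorem}\label{thm:main}
For $g\ge2$ and $\alpha\ge0$, we have $\rho(g,\alpha)=\Theta(\alpha+\sqrt{g\log g})$. The lower bound holds for each fixed $R\ge6$.
\end{theorem}

Neither the hypothesis on the diameter nor the equality of the radii is needed.

\begin{theorem}\label{thm:general}
Let $g,\alpha\ge0$ and $\nu\ge1$ be integers. Suppose that $G$ has Euler genus at most $g$ after the deletion of at most $\alpha$ vertices. Then every family $\cF$ of balls of $G$ with $\nu(\cF)\le\nu$ satisfies
\[
\tau(\cF)\le\alpha+O\Big(\nu+\sqrt{g\nu\log(2+g/\nu)}\Big).
\]
For all $g$, $\alpha$ and $\nu$, this is best possible up to an absolute constant factor.
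\end{theorem}

In Section~\ref{sec:prefix} we count the sets of nearest sites on a surface, and in Section~\ref{sec:round} we use the count to round fractional hitting sets. Section~\ref{sec:hit} proves the upper bounds without apices, and Section~\ref{sec:lower} gives the matching examples. Section~\ref{sec:apex} adds the apices. There we also show that the best constant $c_t$ for graphs with no $K_t$ minor lies between $\Omega(t^{4/3})$ and $O(t^2\log^{3/2}t)$.

\section{Sets of nearest sites in surface-embedded graphs}\label{sec:prefix}

Let $G$ be connected, and let $S$ be a finite list of balls, called \emph{sites}. Repeated entries count as different sites, and a vertex may serve as a site of radius zero. Put
\[
\delta_s(u)=d(u,v_s)-r_s ,
\]
so that $s$ meets the ball with center $u$ and radius $r$ if and only if $\delta_s(u)\le r$. Each vertex $u$ orders the sites by increasing $\delta_s(u)$, with ties broken by position in the list. We write $<_u$ for this order and $I_u(s)$ for the set of sites that strictly precede $s$ in it. Sublists inherit these orders. An initial segment of $<_u$ is a \emph{prefix at $u$}, and a \emph{prefix} is a set of sites that is a prefix at some vertex.

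\begin{theorem}\label{thm:prefix}
In a connected graph of Euler genus at most $g$, a list of $n\ge1$ sites has at most $100\,\ell^3(n+g)$ prefixes of size $\ell$, for every $\ell\ge1$.
\end{theorem}

What matters is that $g$ is added to $n$ and does not appear in the exponent. For planar graphs, Browne and Chang~\cite{BrC26} recently bounded by $O(\ell^2n)$ the number of $\ell$-sets that occur as the set of sites containing a vertex. Like them, we use Voronoi diagrams and the sampling method of Clarkson and Shor~\cite{CS89}. Our encoding of prefixes is different, and does not depend on planarity.

\subsection{Voronoi cells}

The first site at $u$ is the \emph{owner} of $u$. The \emph{cell} of a site is the set of vertices it owns, and two cells are \emph{adjacent} if an edge joins them. Versions of the next lemma appear in~\cite{CEV07,BCE21,BrC26}.

\begin{lemma}\label{lem:voronoi}
The following hold in any connected graph, even with positive edge lengths.
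\begin{enumerate}[(a)]
\item If $y$ lies on a shortest path from $u$ to $v_s$, then $I_y(s)\subseteq I_u(s)$.
\item A nonempty cell is connected and contains the center of its site.
\item If $s$ and $s'$ are the first and second sites at some vertex, then either their cells are adjacent, or the cell of $s'$ is empty and $s$ owns $v_{s'}$.
\item Suppose that every simple minor with $m$ vertices has at most $\gamma m+\beta$ edges, where $\gamma\ge1$ and $\beta\ge0$. Then there are at most $\gamma|S|+\beta$ adjacent pairs of cells, and at most $\gamma|S|+\beta$ prefixes of size two.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), we have $\delta_s(u)=\delta_s(y)+d(u,y)$, while $\delta_{s'}(u)\le\delta_{s'}(y)+d(u,y)$ for every site $s'$. Ties are broken in the same way at $u$ and $y$, so $s'<_ys$ implies $s'<_us$. Part (b) is the case $I_u(s)=\emptyset$.

For (c), let $u$ be the vertex in question. By (a), each vertex of a shortest path from $u$ to $v_{s'}$ is owned by $s$ or $s'$. If $s'$ owns $v_{s'}$, the path has an edge between the two cells. Otherwise $s$ owns $v_{s'}$, and the cell of $s'$ is empty by (b).

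For (d), suppose that $m$ cells are nonempty. Contracting them shows that at most $\gamma m+\beta$ pairs are adjacent. By (c), each of the other $|S|-m$ sites accounts for at most one further prefix of size two.
\end{proof}

For the rest of this section, extend $G$ to a triangulation $T$ of a surface of Euler genus at most $g$, and give the new edges length $|V(G)|$. Distances between vertices of $G$ are unchanged, so it suffices to count prefixes in $T$.

For a nonempty sublist $S'$, consider the edges of $T$ whose ends have different owners with respect to $S'$. Let $\Gamma(S')$ be the subgraph of the dual of $T$ formed by the duals of these edges. Its vertices are the triangles with two owners, which have degree two, and the triangles with three owners, which have degree three.

\begin{lemma}\label{lem:euler}
If $\Gamma(S')$ has $n_3$ vertices of degree three and $\kappa$ components, then $n_3+\kappa\le2(|S'|+g)$.
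\end{lemma}

\begin{proof}
The cycle space of $\Gamma(S')$ has dimension $n_3/2+\kappa$, and its image in the $\mathbb Z_2$-homology of the surface has dimension at most $g$. An element of the kernel bounds a set of dual faces, so it is dual to the set of edges leaving some $U\subseteq V(T)$. Each of these edges has ends with different owners. Since cells are connected, $U$ is a union of cells. The kernel therefore has at most $2^{|S'|}$ elements, and $n_3/2+\kappa\le|S'|+g$.
\end{proof}

\subsection{Counting prefixes}

We use three kinds of objects. Each has a set $D$ of \emph{defining} sites and a \emph{conflict set} $K\subseteq S\setminus D$.
\begin{itemize}
\item A \emph{wall} is an edge $uv$ of $T$ together with sites $a,b$ such that $a<_ub$ and $b<_va$. Here $D=\{a,b\}$ and $K=I_u(a)\cup I_v(b)$.
\item A \emph{corner} is a triangle $uvw$ of $T$ together with distinct sites $a,b,c$ that come first among $\{a,b,c\}$ at $u,v,w$, respectively. Here $D=\{a,b,c\}$ and $K=I_u(a)\cup I_v(b)\cup I_w(c)$.
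\item The walls defined by a pair $\{a,b\}$ correspond to the edges of $\Gamma(\{a,b\})$, which is a disjoint union of cycles. A \emph{ring} is a pair $D=\{a,b\}$ together with one of these cycles on which all walls have the same conflict set $K$.
\end{itemize}

\begin{lemma}\label{lem:encode}
If $A$ is a prefix at some but not all vertices of $T$, then $K\subseteq A\subseteq K\cup D$ for some corner or ring.
\end{lemma}

\begin{proof}
Choose an edge $uv$ such that $A$ is a prefix at $u$ but not at $v$. Let $b$ be the first site at $v$ that is not in $A$. Some members of $A$ come after $b$ at $v$; among them, let $a$ be the last at $u$. Then $a<_ub$ and $b<_va$, so we have a wall. Both $I_u(a)$ and $I_v(b)$ are contained in $A\setminus\{a\}$. Conversely, a member of $A\setminus\{a\}$ either precedes $b$ at $v$ or, by the choice of $a$, precedes $a$ at $u$. The conflict set of this wall is thus $K_0=A\setminus\{a\}$, and in particular
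\begin{equation}\label{eq:sandwich}
K_0\subseteq A\subseteq K_0\cup\{a,b\}.
\end{equation}

Follow the cycle of $\Gamma(\{a,b\})$ through this wall. If the conflict set never changes, we have the required ring. Otherwise, some triangle has two sides that are walls for $\{a,b\}$ with conflict sets $K_0$ and $K_1\ne K_0$. Statement~\eqref{eq:sandwich} is symmetric in $a$ and $b$. We may therefore rename these two sites and the vertices so that the triangle is $uvw$, with $a<_ub$, $a<_wb$, $b<_va$ and
\[
K_0=I_u(a)\cup I_v(b),\qquad K_1=I_w(a)\cup I_v(b).
\]

Suppose that $K_1\not\subseteq K_0$. Let $c$ be the first member of $K_1\setminus K_0$ at $w$. Then $c<_wa<_wb$, while $a<_uc$ and $b<_vc$ because $c\notin K_0$. So $a,b,c$ at $u,v,w$ form a corner. The choice of $c$ gives $I_w(c)\subseteq K_0$, so its conflict set is $K_0$.

Suppose instead that $K_1\subsetneq K_0$. Let $c$ be the last member of $K_0\setminus K_1$ at $u$. Then $c<_ua<_ub$, while $a<_wc$ and $b<_vc$. So $c,b,a$ at $u,v,w$ form a corner. Its conflict set is $K_1\cup I_u(c)=K_0\setminus\{c\}$.

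In both cases the lemma follows from~\eqref{eq:sandwich}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prefix}]
Let $N$ be the number of corners and rings with $|K|\le\ell$. Form $S'$ by keeping each site independently with probability $p=1/(2\ell)$. Say that an object \emph{survives} if $D\subseteq S'$ and $K\cap S'=\emptyset$. Each of our $N$ objects survives with probability at least $p^3(1-p\ell)=p^3/2$.

A surviving corner is a vertex of degree three in $\Gamma(S')$. For a surviving ring, every vertex of every triangle on its cycle is owned by one of its two defining sites, so the cycle is a component of $\Gamma(S')$. In both cases the defining sites can be read off as owners, so distinct objects give distinct vertices or components. By Lemma~\ref{lem:euler},
\[
Np^3/2\le2(pn+g),\qquad\text{and so}\qquad N\le32\,\ell^3(n+g).
\]
Each object allows at most three sets $A$ of size $\ell$ with $K\subseteq A\subseteq K\cup D$. At most one set of size $\ell$ is a prefix at every vertex. By Lemma~\ref{lem:encode}, there are at most $3N+1$ prefixes of size $\ell$.
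\end{proof}

\section{Rounding fractional hitting sets}\label{sec:round}

Varadarajan~\cite{Var10} and Chan, Grant, K\"onemann and Sharpe~\cite{CGKS12} showed how repeated sampling rounds fractional solutions in set systems with few small traces. Together with Theorem~\ref{thm:prefix}, their method gives the following.

\begin{theorem}\label{thm:round}
Let $\cF$ be a family of balls in a connected graph of Euler genus at most $g$. If $k>0$ and $\tau^*(\cF)\le k$, then $\tau(\cF)=O(k\log(2+g/k))$. In particular, $\tau(\cF)=O(k+g)$.
\end{theorem}

Since the dependence on the parameters matters here, we prove the version of the method that we need.

\begin{lemma}\label{lem:round}
Let $\cF$ be a nonempty family of balls in a connected graph $G$, and let $q\ge1$ and $M\ge2$. Suppose that every list $Y$ of at least $\tau^*(\cF)$ vertices has at most $(M\ell)^q|Y|$ prefixes of size $\ell$, for every $\ell\ge1$. Then $\tau(\cF)=O(q\log(qM))\,\tau^*(\cF)$.
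\end{lemma}

\begin{proof}
Write $k=\tau^*(\cF)$. Let $\varphi(\ell)$ be the least length of a list of vertices with at least $\ell$ entries in each ball of $\cF$. Dividing the multiplicities in such a list by $\ell$ gives a fractional hitting set. Conversely, multiplying a fractional hitting set by $\ell$ and rounding up gives such a list. Thus
\begin{equation}\label{eq:phi}
k\ell\le\varphi(\ell)\le k\ell+|V(G)|.
\end{equation}
For a list attaining $\varphi(\ell)$, each ball of $\cF$ contains the prefix of size $\ell$ at its center, and there are at most $(M\ell)^q\varphi(\ell)$ such prefixes.

Let $j_0=\lceil100qM\rceil^4$ and let $j\ge j_0$. From a list attaining $\varphi(j^2)$, keep each entry independently with probability $(1+j^{-1/4})/j$. A prefix of size $j^2$ keeps $j+j^{3/4}$ entries on average. By Chernoff's bound, it keeps fewer than $j$ with probability at most $\mathrm e^{-\sqrt j/4}$. For each prefix where this happens, put back $j$ of its entries. Every ball now has at least $j$ entries, so taking expectations gives
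\[
\frac{\varphi(j)}{j}\le\Big(1+j^{-1/4}+j^2(Mj^2)^q\mathrm e^{-\sqrt j/4}\Big)\frac{\varphi(j^2)}{j^2}
\le\big(1+2j^{-1/4}\big)\frac{\varphi(j^2)}{j^2}.
\]
The second inequality holds because $j^{9/4}(Mj^2)^q\le j^{6q}\le\exp(24qj^{1/4})\le\exp(\sqrt j/4)$. Apply this for $j=j_0,j_0^2,j_0^4,\dots$. The product of the factors $1+2j^{-1/4}$ is less than $2$, and $\varphi(\ell)/\ell$ tends to $k$ by~\eqref{eq:phi}. Hence $\varphi(j_0)\le2kj_0$.

Finally, let $z=\log(j_0(Mj_0)^q)$, so that $z\le j_0$ and $z=O(q\log(qM))$. From a list attaining $\varphi(j_0)$, keep each entry independently with probability $z/j_0$. Then add one entry from each prefix of size $j_0$ that was missed. This gives a hitting set of expected size at most
\[
\varphi(j_0)\big(z/j_0+(Mj_0)^q\mathrm e^{-z}\big)=\varphi(j_0)(z+1)/j_0\le2k(z+1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
The function $k\log(2+g/k)$ increases with $k$, so we may assume that $\cF\ne\emptyset$ and $k=\tau^*(\cF)$. If $|Y|\ge k$, then $|Y|+g\le(1+g/k)|Y|$. By Theorem~\ref{thm:prefix}, Lemma~\ref{lem:round} applies with $q=3$ and $M=5(1+g/k)$. The last assertion follows from $\log(2+x)\le1+x$.
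\end{proof}

\section{Hitting sets for genus-$g$ ball systems}\label{sec:hit}

In this section $G$ has Euler genus at most $g$. In proving Theorem~\ref{thm:general} we may assume that $G$ is connected. If it is not, join its components by new paths, drawn inside faces and longer than twice the largest radius in $\cF$. A ball of $\cF$ that contains an inner vertex of a new path also contains the nearer end of that path, so $\tau(\cF)$ and $\nu(\cF)$ are unchanged.

Let $N(c)$ be the family of all balls that meet a ball $c$, including $c$ itself. For fractional packings $\mu$ and $\lambda$, define the symmetric form
\[
Q(\mu,\lambda)=\sum_{(b,c)\,:\,b\cap c\ne\emptyset}\mu(b)\lambda(c)=\sum_c\lambda(c)\,\mu(N(c)).
\]
Call a ball $c$ of $G$, whether or not it belongs to $\cF$, \emph{$\mu$-heavy} if $\mu(N(c))>100$. The main step of the proof is the following.

\begin{theorem}\label{thm:local}
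Let $\mu$ be a fractional packing of balls in a connected graph of Euler genus at most $g$. One can assign to each ball $b$ a set $X_b$ of vertices that hits every $\mu$-heavy ball meeting $b$, in such a way that
\[
\sum_b\mu(b)\,|X_b|=O(|\mu|+g).
\]
\end{theorem}

\subsection{Hitting the balls that meet a given ball}

We first hit all heavy balls of $G$ at once. We then show that a typical $b$ needs only a small part of that hitting set. The first lemma is the sampling argument behind~\eqref{eq:frac}, from~\cite{BCE21}, with the genus kept as an additive term.

\begin{lemma}\label{lem:sparse}
Every fractional packing $\mu$ satisfies $Q(\mu,\mu)\le50(|\mu|+g)$.
\end{lemma}

\begin{proof}
Make each ball $b$ a site independently with probability $\mu(b)/2$. Suppose that distinct balls $b$ and $c$ share a vertex $y$. With probability at least $\mu(b)\mu(c)/8$, they are both sites and no other site contains $y$. In that case $\{b,c\}$ is a prefix at $y$. By Lemma~\ref{lem:voronoi}(d), the expected number of prefixes of size two is at most $3(|\mu|/2+g)$. The ordered pairs with $b\ne c$ therefore contribute at most $24|\mu|+48g$ to $Q(\mu,\mu)$. The pairs with $b=c$ contribute at most $|\mu|$.
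\end{proof}

\begin{lemma}\label{lem:heavy}
Some set $X$ of $O(|\mu|+g)$ vertices hits every $\mu$-heavy ball of $G$.
\end{lemma}

\begin{proof}
Let $\lambda$ be a fractional packing of the $\mu$-heavy balls. Then $\sigma=(\mu+\lambda)/2$ is a fractional packing, and Lemma~\ref{lem:sparse} gives
\[
50|\lambda|\le\tfrac12Q(\mu,\lambda)\le Q(\sigma,\sigma)\le25|\mu|+25|\lambda|+50g.
\]
So $|\lambda|\le|\mu|+2g$, and Theorem~\ref{thm:round} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We may assume that some ball is heavy. Let $X$ be the nonempty set given by Lemma~\ref{lem:heavy}, listed in a fixed order. For a ball $b$, consider the list of sites consisting of $X$ followed by $b$. Let $X_b$ consist of $X\cap b$ and of those $x\in X$ whose cell is adjacent to the cell of $b$.

\begin{claim}
The set $X_b$ hits every heavy ball $c$ that meets $b$.
\end{claim}

Choose $x_0\in X\cap c$, and walk from $v_b$ to $v_c$ and then to $x_0$ along two shortest paths. The sites that meet $c$ form a prefix at $v_c$ containing $b$ and $x_0$. By Lemma~\ref{lem:voronoi}(a), the owner of each vertex of the walk belongs to this prefix, and so meets $c$.

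If some $x\in X$ owns $v_b$, then $d(v_b,x)\le-r_b$, so $x=v_b$ and $x\in X_b\cap c$. If $b$ owns $x_0$, then $\delta_b(x_0)<0$, so $x_0\in b$ and $x_0\in X_b\cap c$. In the remaining case the walk starts in the cell of $b$ and leaves it. The owner of its first vertex outside that cell lies in $X_b\cap c$. This proves the claim.

\medskip
To bound the sizes, let $K(y)$ be the family of balls $s$ with $\delta_s(y)<d(y,X)$.

\begin{claim}
Every vertex $y$ satisfies $\mu(K(y))\le100$.
\end{claim}

If $y\in X$, then all members of $K(y)$ contain $y$, so their weight is at most one. Otherwise $K(y)=N(c)$, where $c$ is the ball with center $y$ and radius $d(y,X)-1$. This ball misses $X$, so it is not heavy. This proves the claim.

\medskip
Now put each ball $s$ in a list $S$ independently with probability $\mu(s)/400$, and take as sites $X$ followed by $S$. Fix $b$ and $x\in X_b\setminus b$. There is an edge $uv$ such that, when only $X$ and $b$ are sites, $x$ owns $u$ and $b$ owns $v$. In particular, $d(u,x)=d(u,X)$ and $\delta_b(v)<d(v,X)$.

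By the second claim, with probability at least $\mu(b)/800$ the list $S$ contains $b$ and no other member of $K(u)\cup K(v)$. When this happens, $x$ still owns $u$, since ties favor $X$, and $b$ still owns $v$. The cells of $x$ and $b$ are then adjacent. By Lemma~\ref{lem:voronoi}(d),
\[
\frac1{800}\sum_b\mu(b)\,|X_b\setminus b|\le3\Big(|X|+\frac{|\mu|}{400}+g\Big).
\]
Also $\sum_b\mu(b)|X\cap b|\le|X|$, because $\mu$ is a fractional packing. As $|X|=O(|\mu|+g)$, the theorem follows.
\end{proof}

\subsection{Pairwise intersecting balls}

We can now prove that $\rho(g,0)=O(\sqrt{g\log g})$ for $g\ge2$. Suppose that $\nu(\cF)=1$, and let $k=\tau^*(\cF)$. If $k\le100+\sqrt{g/\log g}$, then Theorem~\ref{thm:round} gives
\[
\tau(\cF)=O(k\log g)=O(\sqrt{g\log g}).
\]
Otherwise, let $\mu$ be a fractional packing of $\cF$ of weight $k$. Any two balls of $\cF$ meet, so all of them are $\mu$-heavy, and each $X_b$ with $b\in\cF$ hits all of $\cF$. By averaging, one of these sets has size $O(1+g/k)=O(\sqrt{g\log g})$.

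\subsection{Arbitrary families of balls}

For general $\nu$ we apply Theorem~\ref{thm:local} up to $\nu$ times. The obstacle is that balls need not be heavy. We deal with this once, at the start, by finding a packing that makes them heavy, apart from a subfamily that is cheap to hit.

\begin{lemma}\label{lem:ballast}
If $\nu(\cF)\le\nu$, then $\cF$ has a fractional packing $\mu_0$ with $|\mu_0|\le400\nu$ such that the family $\cF_0=\{c\in\cF:\mu_0(N(c))\le200\}$ satisfies $\tau^*(\cF_0)\le200\nu$.
\end{lemma}

\begin{proof}
Let $\mu_0$ maximize $800|\mu|-Q(\mu,\mu)$ over the polytope of fractional packings of $\cF$, and let $m=|\mu_0|$. The Motzkin--Straus theorem~\cite{MS65} says that if a graph has adjacency matrix $B$ and independence number at most $\nu$, then $x^{\mathsf T}(I+B)x\ge(\sum_ix_i)^2/\nu$ for all $x\ge0$. For the intersection graph of $\cF$, this reads $Q(\mu_0,\mu_0)\ge m^2/\nu$.

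Let $\lambda$ be a fractional packing of $\cF_0$. The derivative of the objective at $\mu_0$ in the direction $\lambda-\mu_0$ is not positive:
\[
800(|\lambda|-m)-2Q(\mu_0,\lambda)+2Q(\mu_0,\mu_0)\le0.
\]
Since $Q(\mu_0,\lambda)\le200|\lambda|$, we get
\[
400|\lambda|\le800m-2m^2/\nu\le80000\,\nu .
\]
Thus $|\lambda|\le200\nu$. Taking $\lambda=0$ in the first inequality gives $m\le400\nu$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:general} for $\alpha=0$]
Put $L=\log(2+g/\nu)$ and $k=\nu+\sqrt{g\nu/L}$. Take $\mu_0$ and $\cF_0$ from Lemma~\ref{lem:ballast}; they stay fixed. Start with $\cF'=\cF\setminus\cF_0$ and repeat the following step as long as $\tau^*(\cF')\ge k$.

Choose a fractional packing $\mu_1$ of $\cF'$ of weight exactly $k$, and let $\mu=(\mu_0+\mu_1)/2$. Every ball of $\cF'$ is $\mu$-heavy. Theorem~\ref{thm:local} gives $\sum_b\mu_1(b)|X_b|=O(k+g)$, so some $b\in\cF'$ has $|X_b|=O(1+g/k)$. Add $X_b$ to the hitting set, and delete from $\cF'$ all balls that meet $b$. They are all hit by $X_b$.

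The balls $b$ chosen in different steps are disjoint, so there are at most $\nu$ steps. At the end, $\tau^*(\cF_0\cup\cF')\le200\nu+k\le201k$. By Theorem~\ref{thm:round}, these remaining balls can be hit by $O(kL)$ vertices. In total,
\[
\tau(\cF)=O\big(\nu+g\nu/k+kL\big)=O\big(\nu L+\sqrt{g\nu L}\big).
\]
If $g<\nu$, then $\nu L=O(\nu)$. If $g\ge\nu$, then $L\le2g/\nu$, so $\nu L\le\sqrt{2g\nu L}$.
\end{proof}

\section{Graphs that need many balls}\label{sec:lower}

All of our lower bounds come from one construction. Let $\cA$ be a nonempty family of nonempty sets with finite union $P$, and let $\tau(\cA)$ be the least size of a hitting set of $\cA$. A graph $H$ on $P$ \emph{links} $\cA$ if it has an edge between any two disjoint members of $\cA$. For $R\ge6$, build a graph $G_R(H,\cA)$ as follows. Subdivide each edge of $H$ once. For each $A\in\cA$, add a vertex $v_A$ and join it to each element of $A$ by a new path of length two. Finally, attach to $v_A$ a pendant path of length $R-3$, with far end $w_A$.

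\begin{lemma}\label{lem:gadget}
If $H$ links $\cA$, then $G_R(H,\cA)$ has diameter at most $2R$ and cannot be covered by fewer than $\tau(\cA)/2$ balls of radius $R$.
\end{lemma}

\begin{proof}
Any two vertices $v_A$ and $v_B$ are at distance at most $6$, and every vertex is within distance $R-3$ of some $v_A$. This bounds the diameter.

It remains to show, for each vertex $y$, that the sets $B$ with $d(y,w_B)\le R$ can be hit by two elements of $P$. Distinct vertices $v_A,v_B$ are at distance at least $4$. So if $y$ lies on the pendant path at $v_A$, including $v_A$ itself, then only $B=A$ qualifies. For any other $y$, the condition is $d(y,v_B)\le3$. If $y$ is an element $x\in P$, or the middle vertex of a path from some $v_A$ to $x$, this forces $x\in B$. If $y$ subdivides an edge $xx'$ of $H$, it forces $x\in B$ or $x'\in B$.
\end{proof}

The factor $\sqrt{\log g}$ arises because sets of logarithmic size can be linked by a random graph of density $O(1/\log n)$. A similar calculation underlies the factor $\sqrt{\log t}$ in the extremal function for $K_t$ minors~\cite{Kos84,Tho84}.

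\begin{theorem}\label{thm:lower}
For every $R\ge6$, every surface of Euler genus $g\ge2$ carries a graph of diameter at most $2R$ that needs $\Omega(\sqrt{g\log g})$ balls of radius $R$ to be covered.
\end{theorem}

\begin{proof}
We may assume that $g$ is large. Let $n$ be a large even integer, let $\Delta=\lfloor\frac12\log_3n\rfloor$, and let $m=\lceil n^{3/2}\rceil$. Choose $m$ subsets of $\{1,\dots,n\}$ of size $\Delta$, uniformly and independently. Each of them avoids a given set of size $n/2$ with probability at least $3^{-\Delta}\ge n^{-1/2}$. The probability that some set of size $n/2$ hits them all is therefore at most $2^n\exp(-mn^{-1/2})<1$. Fix an outcome $\cA$ with $\tau(\cA)>n/2$.

Let $H$ be a random graph on the union of $\cA$, with edge probability $p=4\log n/\Delta^2=O(1/\log n)$. Two disjoint members of $\cA$ have no edge between them with probability at most $\exp(-p\Delta^2)=n^{-4}$. So $H$ fails to link $\cA$ with probability at most $m^2n^{-4}<1/2$. By Markov's inequality, it has more than $pn^2$ edges with probability at most $1/2$. Fix an $H$ for which neither happens.

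Up to subdivisions and pendant paths, $G_R(H,\cA)$ is a graph with $h\le pn^2+m\Delta=O(n^2/\log n)$ edges. It embeds on the sphere with $h$ handles, using one handle per edge, and hence on every surface of Euler genus greater than $2h$. We can therefore take $n=\Theta(\sqrt{g\log g})$. By Lemma~\ref{lem:gadget}, more than $n/4$ balls are needed.
\end{proof}

This also shows that Theorem~\ref{thm:general} is tight when $\alpha=0$. If $g\ge2\nu$, take $\nu$ disjoint copies of the graph above for Euler genus $\lfloor g/\nu\rfloor$, and let $\cF$ consist of all balls of radius $R$. The union has Euler genus at most $g$, and $\nu(\cF)=\nu$. Moreover,
\[
\tau(\cF)=\Omega\Big(\nu\sqrt{(g/\nu)\log(g/\nu)}\Big)=\Omega\Big(\nu+\sqrt{g\nu\log(2+g/\nu)}\Big).
\]
If $g<2\nu$, take $\nu$ isolated vertices.

\section{Apices and excluded minors}\label{sec:apex}

\subsection{Adding apices}

As in~\cite{BC14}, we put the apices in the hitting set. A ball that contains no apex is also a ball of the graph with the apices deleted, and Section~\ref{sec:hit} applies to the family of these balls. This gives the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:general}.

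For the lower bounds, let $|P|=\alpha\ge1$, let $\cA$ consist of the subsets of $P$ of size greater than $\alpha/2$, and let $H$ have no edges. Any two members of $\cA$ intersect, and $\tau(\cA)\ge\alpha/2$. So $G_R(H,\cA)$ has diameter at most $2R$ and needs at least $\alpha/4$ balls, while deleting $P$ leaves a forest. Taking the better of this example and those of Section~\ref{sec:lower} completes the proofs of both theorems.

\subsection{Graphs with no $K_t$ minor}

The largest complete minor of a graph of Euler genus $g\ge1$ has order $O(\sqrt g)$. Theorem~\ref{thm:main} might thus suggest that $O(t\sqrt{\log t})$ balls suffice whenever there is no $K_t$ minor. By~\eqref{eq:frac}, this is true fractionally. For actual covers it is false.

\begin{theorem}\label{thm:minor}
Let $t\ge4$.
\begin{enumerate}[(a)]
\item For every $R\ge6$, some graph with no $K_t$ minor and diameter at most $2R$ needs $\Omega(t^{4/3})$ balls of radius $R$ to be covered.
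\item Every family $\cF$ of balls in a graph with no $K_t$ minor has $\tau(\cF)=O(t^2\log^{3/2}t)\,\nu(\cF)$.
\end{enumerate}
\end{theorem}

Part (b) replaces the exponential constant of~\cite{BCE21} by a polynomial one. Its proof only combines known methods, namely a degeneracy argument from~\cite{BCE21} and Lemma~\ref{lem:round}. See~\cite{PR08,KS25} for related ways of deriving linear-size hitting sets from sparse Delaunay graphs.

\begin{proof}[Proof of (a)]
Let $n=\lfloor(t/2)^{2/3}\rfloor$ and let $P$ be an $n\times n$ array. Let $\cA$ consist of all sets of more than $n/2$ elements from a single row, and let $H$ join any two elements in the same column. Two members of $\cA$ always use a common column, so $H$ links $\cA$. A hitting set contains at least half of every row. By Lemma~\ref{lem:gadget}, $G_R(H,\cA)$ needs at least $n^2/4$ balls.

Let $H'$ be the graph on $P$ in which each row and each column is a clique. Let $G'$ be obtained from $H'$ by adding, for each $A\in\cA$, a vertex $v_A$ with neighborhood $A$. Our graph arises from a subgraph of $G'$ by subdividing edges and attaching pendant paths. These operations create no $K_t$ minor, so it suffices to show that $G'$ has none.

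Consider a model of $K_t$ in $G'$. No branch set is a single vertex $v_A$, since $v_A$ has degree at most $n<t-1$. A vertex $v_A$ can be removed from any larger branch set, since its neighborhood is a clique. So $K_t$ is a minor of $H'$. But $H'$ has only $n^2(n-1)<t^2/4<\binom t2$ edges.
\end{proof}

\begin{proof}[Proof of (b)]
We may treat each component separately. By the theorem of Kostochka~\cite{Kos84} and Thomason~\cite{Tho84}, there is a $\gamma=O(t\sqrt{\log t})$, with $\gamma\ge1$, such that every $m$-vertex graph with no $K_t$ minor has at most $\gamma m$ edges.

Let $Y$ be a list of vertices, and call two entries \emph{partners} if they lie in a common prefix of size $\ell$. Take any sublist $Y'$ and keep each of its entries independently with probability $p=1/(2\ell)$. A pair of partners in $Y'$ becomes a prefix of the sample with probability at least $p^2/2$. By Lemma~\ref{lem:voronoi}(d), $Y'$ contains at most $4\gamma\ell|Y'|$ pairs of partners. We can therefore order $Y$ so that each entry has at most $8\gamma\ell$ later partners. A prefix of size $\ell$ consists of its earliest entry in this order and some of the later partners of that entry.

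The prefixes do not shatter any $t$ entries. If they did, then with these entries as the only sites, every singleton and every pair would be a prefix. The $t$ cells would be nonempty and, by Lemma~\ref{lem:voronoi}(c), pairwise adjacent, which gives a $K_t$ minor. By the Sauer--Shelah lemma~\cite{Sau72}, the prefixes thus have at most $(m+1)^{t-1}$ traces on any $m$ entries. So there are at most $(9\gamma\ell)^t|Y|$ prefixes of size $\ell$.

Lemma~\ref{lem:round} now gives $\tau(\cF)=O(t\log t)\,\tau^*(\cF)$, and~\eqref{eq:frac} gives $\tau^*(\cF)\le2\mathrm e\gamma\,\nu(\cF)$.
\end{proof}

\section{Discussion}

Theorems~\ref{thm:main} and~\ref{thm:general} settle the dependence of the ball-cover property on the genus, the number of apices and the packing number. We have not tried to optimize the absolute constants, and our arguments do not determine the exact value of $\rho(0,0)$, which is at least $4$~\cite{GPRS01}. Our examples have $R\ge6$, and we do not know the smallest radius for which $\Omega(\sqrt{g\log g})$ balls can be necessary.

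For excluded minors our bounds do not match: Theorem~\ref{thm:minor} places the exponent of $t$ between $4/3$ and $2$. On a surface, the proof relies on the fact that a minor with $m$ vertices has only $3g$ edges beyond the planar allowance of $3m$. A graph with no $K_t$ minor can instead have about $t$ edges per vertex at every scale. It would be interesting to know whether $t^{4/3+o(1)}$ balls always suffice.

\end{document}
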